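\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\prop}{\widetilde{\Delta}_A}
\newcommand{\SE}{\Pi_A^*}
\newcommand{\PP}{{\cal P}}
\newcommand{\LL}{{\cal L}}
\newcommand{\MM}{{\cal M}}
\newcommand{\nb}{\bar\nu}

\title{Finite alternative theories to a quantum field theory: self-energy and unitarity to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Ribari\v c and \v Su\v ster\v si\v c showed to second order that the self-energy of their finite alternative to $\phi^4$ theory is bounded, and analytic near the mass shell, and they inferred unitarity to that order. We prove both properties to all orders. Boundedness holds if the mass is renormalized on shell, and in general only then. In that case we also find the optimal smoothness at thresholds, to all orders: the self-energy has a log-Lipschitz derivative, and the four-point function has H\"older exponent $1/2$. We show that two-particle scattering is unitary to all orders up to the four-particle threshold, but that no admissible propagator makes it unitary at all energies.
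\end{abstract}

\section{Introduction}

Ribari\v c and \v Su\v ster\v si\v c \cite{RS1} proposed to avoid ultraviolet divergences by changing only the free Lagrangian, so that the propagator decays faster and acquires a cut but no new poles. For the resulting {\it finite alternative} to $\phi^4$ theory they singled out in Ref.~\cite{RS2} two properties of the self-energy: (A)~boundedness in the whole complex plane, and (B)~analyticity and reality near the mass shell. They verified both to second order, and concluded that the scattering matrix $S_A$ is unitary to that order. For higher orders they sketched an argument for (A) and left (B) and unitarity open; see also Sec.~2.3 in Ref.~\cite{RS3}.

In this paper we decide these three questions. Property (B) always holds. Property (A) holds under a renormalization condition that cannot be omitted. Unitarity holds in the elastic region, but fails at higher energies already in second order.

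The closest all-order results we know of concern conventional $\phi^4$ theory. There, analyticity below threshold is classical \cite{Nakanishi,KKS}. On the cut, Kopper \cite{Kopper} proved that the two- and four-point functions are {\it continuous} if the mass is renormalized on shell. He remarked that his method would give H\"older exponents below $1/3$, and that one might suspect $1/2$ to be optimal. We use his idea of power counting in large Minkowskian Schwinger parameters, and add estimates that exploit oscillation in several parameters at once. For the alternative theories they give the exponent $1/2$ itself, and show that the self-energy is {\it differentiable} on the cut, with a sharp modulus of continuity that is uniform in momentum. Unlike Kopper, we do not remove the regularization.

In Sec.~\ref{results}, we state the assumptions and results.

In Sec.~\ref{analytic}, we prove property (B).

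In Secs.~\ref{scales} and \ref{bounded}, we decompose diagrams into scales, and settle property (A) and the smoothness of the self-energy.

In Sec.~\ref{four}, we treat the four-point function.

In Sec.~\ref{unitarity}, we prove elastic unitarity and locate the failure of unitarity.

In Sec.~\ref{comments}, we comment on the scope of the results.

\section{The scalar theory}

\subsection{Assumptions and results}
\label{results}

We use the metric $(-1,1,1,1)$ and the interaction Lagrangian
\begin{equation}
 -\frac{u}{4!}\phi^4-\frac{Z-1}{2}(\partial_\mu\phi)^2-\frac{\delta m^2}{2}\phi^2 ,
\end{equation}
where $u=\lambda+O(\lambda^2)$, $Z=1+\sum_{n\ge1}Z_n\lambda^n$ and $\delta m^2=O(\lambda)$ are real formal power series. The propagator is
\begin{equation}
 \prop(z)=f_A(z)/(z+m^2),\qquad z=k^2-i\epsilon,\quad m>0,
\end{equation}
where: (a)~$f_A$ is analytic off a half-line $z\le z_d<-9m^2$; (b)~$f_A(-m^2)=1$; (c)~$f_A(z)$ is real for $z>z_d$; and (d)~for some $\gamma\in(1,2)$,
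\begin{equation}
 |f_A(z)|\le C(1+|z|)^{-\gamma}. \label{decay}
\end{equation}
Ref.~\cite{RS2} has $\gamma=3/2$ and some further conditions, which we do not need. We put $\sigma_A(s)=\pi^{-1}\Im\prop(-s-i0)$ for $s>9m^2$. We will see that $\sigma_A\ne0$. Let $M^2>9m^2$ be the lower end of its support.

We write the complete propagator and the self-energy as
\begin{equation}
 D=\frac{f_A(z)}{z+m^2-\SE(z,\lambda)}=\sum_{n\ge0}\lambda^nD_n(z),\qquad
 \SE=\sum_{n\ge1}\lambda^n\Pi_n(z). \label{dyson}
\end{equation}
Here $\Pi_n=f_A\Sigma_n$, and $\Sigma_n$ is the sum of the one-particle-irreducible contributions of order $n$. As in Ref.~\cite{RS2}, the two properties are meant order by order:

(A)~$\Pi_n(z)$ is bounded in the whole cut plane.

(B)~Near $z=-m^2$, $\Pi_n(z)$ is analytic, and real for real $z$.

For any $u$ and $Z$ there is exactly one choice of $\delta m^2$ that satisfies the {\it on-shell condition}
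\begin{equation}
 \Sigma_n(-m^2)=0\qquad\hbox{for all } n. \label{onshell}
\end{equation}

Let $F=\sum\lambda^nF_n=-\lambda+\dots$ be the amputated, connected four-point function. It depends on the matrix $z=(p_a\cdot p_b)$ of three independent external momenta. Under (\ref{onshell}), the two-particle block of $S_A$ at centre-of-mass energy $E$ is
\begin{equation}
 S(E)=1+2i\varrho\MM,\qquad \varrho=\frac{p}{16\pi E},\qquad p=(E^2/4-m^2)^{1/2}. \label{Sdef}
\end{equation}
Here $\MM$ is the operator on the unit sphere, with normalized measure, whose kernel is the on-shell value of $Z_R^2F$, and $Z_R$ is the residue of $D$ at $-m^2$.

We will prove the following for every $f_A$ with properties (a)--(d).

(I)~For any counterterms, each $\Sigma_n$ is analytic in $\Omega=\mathbb C\setminus(-\infty,-9m^2]$ and real for $z>-9m^2$. So {\it (B) holds to all orders.}

(II)~Under (\ref{onshell}), $\Sigma_n(z)+Z_nz$ and $\Sigma_n'(z)$ are bounded in $\Omega$. So {\it (A) holds to all orders.} Moreover, in each of the closed half-planes $\pm\Im z\ge0$,
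\begin{equation}
 |\Sigma_n'(z)-\Sigma_n'(z')|\le C_n|z-z'|\ln\bigl(2+m^2/|z-z'|\bigr). \label{loglip}
\end{equation}
This modulus of continuity is attained for $n=2$.

(III)~If (\ref{onshell}) first fails at order $n_0$, then $\Pi_n$ is bounded for $n\le2n_0+1$, but $\Sigma_{2n_0+2}(z)\to\infty$ as $z\searrow-9m^2$. So if $f_A(-9m^2)\ne0$, {\it (A) holds to all orders if and only if (\ref{onshell}) does.}

(IV)~Under (\ref{onshell}), each $F_n$ is bounded for all real momenta, and on each bounded set of real $z$,
\begin{equation}
 |F_n(z)-F_n(z')|\le C_n|z-z'|^{1/2}. \label{holder}
\end{equation}
The exponent cannot be increased.

(V)~Under (\ref{onshell}), {\it $S(E)$ is unitary to all orders for $2m<E\le4m$.}

(VI)~Under (\ref{onshell}), $S(E)$ is unitary to second order for $E\le m+M$, but not throughout any larger interval. At some energies the s-wave elastic probability is $1+c\lambda^2+O(\lambda^3)$ with $c>0$. So {\it (A) and (B) do not imply unitarity.}

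From now on $m=1$. The positive constants $C$ and $c$ may depend on the diagram and on its propagators.

\subsection{Analyticity of $\SE(z,\lambda)$ to all orders in $\lambda$}
\label{analytic}

{\bf A class of propagators.} Let $\PP_j$, $j\ge0$, consist of the functions $P$ that are analytic in $\Omega$ except for a pole of order at most $j+1$ at $-1$, are real for real $z$, and satisfy $|P(z)|\le C(1+|z|)^{-1-\gamma}$ for $|z+1|\ge1$. Thus $\prop\in\PP_0$.

By Fatou's theorem, $P$ has boundary values almost everywhere on the cut. So Cauchy's formula gives
\begin{equation}
 P(z)=\sum_{l=0}^j\frac{c_l}{(z+1)^{l+1}}+\int_9^\infty\frac{\sigma(s)\,ds}{z+s},\qquad |\sigma(s)|\le Cs^{-1-\gamma},
\end{equation}
with real $c_l$ and $\sigma$. Hence $P(z)=\int_0^\infty e^{-\alpha z}w(\alpha)\,d\alpha$ for $\Re z>-1$, where
\begin{equation}
 w(\alpha)=e^{-\alpha}\sum_{l=0}^j\frac{c_l\alpha^l}{l!}+\int_9^\infty e^{-\alpha s}\sigma(s)\,ds. \label{wrep}
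\end{equation}
As $z^2P(z)\to0$ for $z\to+\infty$, we have $w(0)=w'(0)=0$. For $\prop$ these are the sum rules of Ref.~\cite{RS1}; in particular $\int\sigma_A\,ds=-1$. We subtract $w(0)+\alpha w'(0)$ in (\ref{wrep}), and use $|e^{-x}-1+x|\le2\min(|x|,|x|^2)$ for $\Re x\ge0$. This gives $w=O(|\alpha|^\gamma)$ at small $\alpha$, and so
\begin{equation}
 |w(\alpha)|\le C\min(1,|\alpha|^\gamma)\,(1+|\alpha|)^j\,e^{-\Re\alpha},\qquad\Re\alpha\ge0. \label{west}
\end{equation}

{\bf Parametric representation.} By a diagram we mean a one-particle-irreducible graph with four-valent vertices, $N=2$ or $4$ external legs, $\ell\ge1$ lines and $L$ loops. Each line $e$ carries some $P_e\in\PP_{j_e}$, and we put $j=\sum j_e$. For Euclidean momenta the value of the diagram is
\begin{equation}
 I(z)=\frac{\zeta^{\ell-2L}}{(4\pi)^{2L}}\int_{\alpha_e>0}\frac{d^\ell\alpha}{U^2}\,e^{-\zeta Q}\prod_ew_e(\zeta\alpha_e),\qquad Q=\sum_{a,b<N}R_{ab}z_{ab}, \label{param}
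\end{equation}
with $\zeta=1$; see Ref.~\cite{Nakanishi}. Here $U$ is the sum over spanning trees of the product of the $\alpha_e$ outside the tree.

To describe $Q$, regard the $\alpha_e$ as resistances. Let $\iota^a_e\in[-1,1]$ be the current in $e$ when a unit current passes from leg $a$ to leg $N$. Then $R_{ab}=\sum_e\alpha_e\iota_e^a\iota_e^b$. For $N=2$ we have $Q=Rz$, where $R$ is the minimum of $\sum\alpha_ey_e^2$ over all unit flows $y$ between the legs, and $RU$ is a polynomial with non-negative coefficients.

If $\LL$ is the complement of a spanning tree, then
\begin{equation}
 U\ge\prod_{e\in\LL}\alpha_e. \label{Ubound}
\end{equation}
By (\ref{west}), (\ref{Ubound}) and $\gamma>1$, the integral (\ref{param}) converges absolutely and is analytic in $\zeta$ for $\Re\zeta>0$. By scaling it is constant for $\zeta>0$. So (\ref{param}) holds whenever $\Re\zeta>0$.

We will use twice the {\it flow theorem} \cite{Ford}: sources on the vertices of a graph that sum to zero can be carried by a flow with all $|y_e|\le y$ if and only if the total source of each vertex set is at most $y$ times the number of lines leaving it. In a diagram, this number has the parity of the number of external legs in the set, and it is never one.

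{\bf Proof of (I).} Let $N=2$. At least three lines leave any vertex set with exactly one leg. So there is a unit flow with all $|y_e|\le1/3$, whence $R=\vartheta\sum\alpha_e$ with $0\le\vartheta\le1/9$. By (\ref{west}), the exponential factors in (\ref{param}) are bounded by
\begin{equation}
 \exp\Bigl\{-\Re[\zeta(1+\vartheta z)]\sum\alpha_e\Bigr\},
\end{equation}
and $1+\vartheta z$ is a convex combination of $1$ and $(z+9)/9$. So (\ref{param}) is analytic in the half-plane $\Re[\zeta(z+9)]>0$. These half-planes contain the positive axis and cover $\Omega$. The choice $\zeta=1$ shows that $I$ is real for $z>-9$.

A line with $l$ quadratic counterterm vertices is $\prop^{l+1}$ times a real polynomial of degree at most $l$, and belongs to $\PP_l$. So $\Sigma_n$ is a real linear function plus a finite real combination of diagrams. {\it This proves (I).}

\subsection{Decomposition of a diagram into scales}
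\label{scales}

A {\it skeleton} is a diagram without self-energy insertions. Consider a connected subgraph that omits at least one line of a skeleton. Its legs are the external legs and the ends of omitted lines at its vertices. Their number is even and non-zero. It is not two, for the subgraph would then be a self-energy insertion, or be attached by a single line, or be the whole skeleton. So it is at least four.

We now use dyadic scales and optimal spanning trees in the usual way \cite{Rivasseau}. Take a smooth partition of unity $\chi_0,\chi_1,\dots\ge0$ on $[0,\infty)$. Let $\chi_0$ be supported in $[0,2]$, and let $\chi_n(\alpha)=\chi(2^{-n}\alpha)$ be supported in $[2^{n-1},2^{n+1}]$ for $n\ge1$. The prescription $P_e(k^2-i\epsilon)$ multiplies $w_e(\alpha)$ by $e^{i\epsilon\alpha}$, and so allows the choice $\zeta=i$ in (\ref{param}). The result is the sum, over all $\nu=(\nu_e)$, of
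\begin{equation}
 J_\nu(z)=\frac{i^{\ell-2L}}{(4\pi)^{2L}}\int\frac{d^\ell\alpha}{U^2}\,e^{-iQ}\prod_e\chi_{\nu_e}(\alpha_e)\,w_e(i\alpha_e)\,e^{-\epsilon\alpha_e}. \label{cell}
\end{equation}
Each $J_\nu$ is entire. It is bounded, as is each of its derivatives, where $\Im z\le0$; for $N=4$ this means that $\Im z$ is negative semidefinite. By the Phragm\'en--Lindel\"of theorem, bounds valid for all real $z$ extend to this set.

All bounds below are uniform in $\epsilon\in[0,1]$. So once we know that $\sum_\nu\sup|J_\nu|<\infty$, we may let $\epsilon\searrow0$ term by term. Then $I=\sum J_\nu$ is bounded and continuous for $\Im z\le0$, is analytic in the interior, and continues the Euclidean integral. Its values at real $z$ are the Minkowskian amplitude.

Put $T_e=2^{\nu_e}$ and $\nb=\max\nu_e$. Choose a spanning tree with the least sum of $\nu_e$, and let $\LL$ be its complement. Each $e\in\LL$ closes a cycle with tree lines $f$ that have $\nu_f\le\nu_e$. So on the support of (\ref{cell}),
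\begin{equation}
 \hbox{the resistance of the cycle of $e\in\LL$ is at most } 2\ell T_e. \label{cycle}
\end{equation}

For $1\le t\le\nb$, let $G_t$ be the graph obtained from the skeleton by contracting all lines with $\nu_e<t$. Let it have $\ell_t$ lines and $L_t$ loops. By the choice of the tree, $L_t$ is the number of $e\in\LL$ with $\nu_e\ge t$. Each of the $\ell_t-L_t+1$ vertices of $G_t$ has at least four legs. Hence $2\ell_t+N\ge4(\ell_t-L_t+1)$, that is,
\begin{equation}
 1\le\ell_t\le2L_t+N/2-2. \label{count}
\end{equation}
In particular $L_t\ge1$. Taking absolute values in (\ref{cell}), we get by (\ref{west}) and (\ref{Ubound})
\begin{equation}
 |J_\nu|\le CW_\nu\prod_eT_e^{j_e},\qquad W_\nu=\prod_{e\notin\LL}T_e\prod_{e\in\LL}T_e^{-1}=\prod_{t=1}^{\nb}2^{\ell_t-2L_t}. \label{trivial}
\end{equation}

We will improve (\ref{trivial}) by integrating first over some $\alpha_e$ with $e\in\LL$ and $\nu_e\ge1$. Two remarks serve this purpose.

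(i)~By (\ref{wrep}), $w_e(i\alpha_e)$ is a superposition, of finite total weight, of terms $\alpha_e^le^{-is_e\alpha_e}$ with $l\le j_e$ and $s_e\ge1$. It suffices to estimate one such term uniformly in $s_e$. So no smoothness of $\sigma$ is needed.

(ii)~Call a positive function $h$ {\it tame} if $|\alpha^\mu\partial^\mu h|\le C_\mu h$ for all multi-indices $\mu$. Polynomials with non-negative coefficients are tame, with constants that depend only on the degree. Products and real powers of tame functions are tame. So $U^{-2}$ is tame, and so is $R$ for $N=2$.

\subsection{Boundedness and smoothness of $\SE(z,\lambda)$}
\label{bounded}

The two-leg skeleton with one vertex is a constant. For any other, let $\tau$ be the largest $t$ such that the two legs are at different vertices of $G_t$, and $\tau=0$ if there is none. The legs are joined by a path of lines with $\nu_e\le\tau$, so $R\le C2^\tau$. We prove (II) and (III) in four steps.

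{\bf (1) Each loop gains half a power.} We claim that for $a=0,1,2,\dots$ and all real $z$,
\begin{equation}
 |J_\nu^{(a)}(z)|\le C\,2^{a\tau}W_\nu\prod_eT_e^{j_e}\prod_{e\in\LL}T_e^{-1/2}. \label{gain}
\end{equation}

Let $X=\{e\in\LL:\nu_e\ge1\}$, and fix the $\alpha_e$ with $e\notin X$. Now $|z|R$ is the minimum of $\sum\alpha_ek_e^2$ over flows $k$ of strength $|z|^{1/2}$, and the $k_e$, $e\in\LL$, are free coordinates on these flows. Minimizing first over those in $\LL\setminus X$, we get
\begin{equation}
 |z|R=\min_{k\in\mathbb R^X}\Psi(k),\qquad\Psi(k)=\sum_{e\in X}\alpha_ek_e^2+\psi(k),
\end{equation}
where $\psi\ge0$ is a quadratic polynomial that {\it does not depend on the $\alpha_e$ with $e\in X$.}

Let $Y$ be the matrix of the quadratic part of $\Psi$. It is ${\rm diag}(\alpha_e)$ plus a fixed positive semidefinite matrix. So $\det Y$ is a polynomial in these $\alpha_e$ with non-negative coefficients. Also $Y_{ee}\le2\ell T_e$ by (\ref{cycle}), so $\det Y\le C\prod_XT_e$ by Hadamard's inequality. With $\pm$ the sign of $-z$, Fresnel's formula gives
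\begin{equation}
 e^{-izR}=(\pm i\pi)^{-|X|/2}(\det Y)^{1/2}\lim_{\eta\searrow0}\int_{\mathbb R^X}dk\,e^{\pm i\Psi(k)-\eta|k|^2},
\end{equation}
uniformly for the $\alpha_e$, $e\in X$, in the support of (\ref{cell}).

We insert this in the $a$-th derivative of (\ref{cell}), use remark (i), and integrate over the $\alpha_e$, $e\in X$, before $k$. The phase is now linear in these variables, with frequencies $s_e\mp k_e^2$. The amplitude is the tame function $R^aU^{-2}(\det Y)^{1/2}\prod_X\alpha_e^{l_e}$ times the cut-offs $\chi_{\nu_e}(\alpha_e)e^{-\epsilon\alpha_e}$. Integrating by parts at most twice in each variable, we bound the $\alpha$-integral by the supremum of that tame function times
\begin{equation}
 C\prod_{e\in X}T_e\bigl(1+T_e|s_e\mp k_e^2|\bigr)^{-2}.
\end{equation}
As $s_e\ge1$, we have $|s_e\mp k_e^2|\ge\bigl||k_e|-\sqrt{s_e}\bigr|$. So the $k_e$-integral of each factor is at most $4$. Thus the volume $\prod_XT_e$, which enters (\ref{trivial}), is replaced by $C\sup(\det Y)^{1/2}\le C\prod_XT_e^{1/2}$. Integrating the remaining $\alpha_e$ in absolute value, we obtain (\ref{gain}).

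{\bf (2) The sum over scales.} By (\ref{count}), (\ref{trivial}) and (\ref{gain}),
\begin{equation}
 |J_\nu^{(a)}(z)|\le C\,2^{a\tau}\prod_{t=1}^{\nb}2^{-(1+L_t/2-j)},\qquad\Im z\le0. \label{gain2}
\end{equation}
For $j\le1$ this gives $|J_\nu|\le C2^{-\nb/2}$, and at most $(\nb+1)^\ell$ indices $\nu$ share a value of $\nb$. So {\it a two-leg skeleton with $j\le1$ is bounded} for $\Im z\le0$, and by reflection in $\Omega$.

Now let $j=0$. For $t\le\tau$ the graph $G_t$ has at least two vertices, so $L_t+1\le\ell_t\le2L_t-1$. Hence $L_t\ge2$ and $\ell_t\ge3$. Let $\tau'$ be the largest $\nu_e$ below $\tau$, or $0$ if there is none. For $t\le\tau'$ we have $\ell_t\ge\ell_\tau+1\ge4$, and so $L_t\ge3$. Therefore
\begin{equation}
 |J_\nu^{(a)}|\le C\,2^{(a-2)\tau}\,2^{-\tau'/2}\,2^{-3(\nb-\tau)/2}.
\end{equation}
Every $\nu_e$ lies in $[0,\tau']\cup[\tau,\nb]$. So at most $(\tau'+\nb-\tau+2)^\ell$ indices $\nu$ share the values of $\tau'$, $\tau$ and $\nb$. Hence the sum $I_\tau$ of all $J_\nu$ with a given $\tau$ satisfies $|I_\tau^{(a)}|\le C2^{(a-2)\tau}$. It follows that $I'$ is bounded, and that
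\begin{equation}
 |I'(z)-I'(z')|\le C\sum_{\tau\ge0}\min(2^{-\tau},|z-z'|). \label{Ilip}
\end{equation}
The last sum is at most $C|z-z'|\ln(2+1/|z-z'|)$.

{\bf (3) Induction on the order.} Put $n_0=\infty$ if (\ref{onshell}) holds. Suppose that $\Pi_1,\dots,\Pi_{n-1}$ are bounded. By (\ref{dyson}), $D_k$ is the sum of the terms
\begin{equation}
 f_A\,\Pi_{n_1}\cdots\Pi_{n_l}\,(z+1)^{-l-1},\qquad n_1+\dots+n_l=k, \label{Dk}
\end{equation}
and each factor with $n_i<n_0$ vanishes at $-1$. So by (I), $D_k\in\PP_{\lfloor k/n_0\rfloor}$ for $k<n$.

By the skeleton expansion, $\sum\lambda^n\Sigma_n$ equals $-\delta m^2-(Z-1)z$ plus the sum of all two-leg skeletons, with vertices $-u$, lines $D$, and positive symmetry factors. A skeleton with $V$ vertices contributes to $\Sigma_n$ finitely many terms, with lines $D_{k_e}$ such that $\sum k_e\le n-V$. For $V=1$ they are constants. For $V\ge2$ they have $j=0$ if $n_0=\infty$, and $j\le1$ if $n\le2n_0+1$.

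In both cases $\Sigma_n+Z_nz$ is bounded by step (2). Then $\Pi_n$ is bounded by (\ref{decay}), which completes the induction. For $n_0=\infty$, step (2) also shows that $\Sigma_n'$ is bounded and satisfies (\ref{loglip}).

{\bf (4) Sharpness.} The only two-leg skeleton with $V=2$ is the setting sun. It has $U=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1$ and $R=\alpha_1\alpha_2\alpha_3/U\le\min\alpha_e$. Suppose that the leading pole coefficients $c_{j_e}$ of its lines have a positive product, and that $a+j=2$. We claim that
\begin{equation}
 (-1)^aI^{(a)}(-9+\eta)\ge c\ln(1/\eta)-C,\qquad0<\eta<1. \label{lower}
\end{equation}

We use (\ref{param}) with $\zeta=1$. By (\ref{wrep}) there is a $t_0\ge1$ such that $\prod w_e\ge c\prod\alpha_e^{j_e}e^{-\alpha_e}$ when all $\alpha_e\ge t_0$. Outside this region $R\le t_0$, so the contribution is bounded uniformly in $\eta$. Inside it the integrand is positive, and we keep only
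\[
 \alpha_1=t\in[t_0,1/\eta],\qquad\alpha_2,\alpha_3\in[t,t+\sqrt t\,].
\]
The function $\sum\alpha_e-9R$ is homogeneous of degree one and vanishes to second order on the diagonal. So it is bounded on this set, and so is $\eta R$. The integrand is therefore at least $ct^{a+j-4}=ct^{-2}$, and the measure is $t\,dt$. This proves (\ref{lower}).

Up to a linear function, $\Sigma_2$ is one sixth of the setting sun with lines $\prop$. So (\ref{lower}) with $a=2$ shows that (\ref{loglip}) is attained.

Finally, let $n=2n_0+2$ and $b=\Sigma_{n_0}(-1)\ne0$. By step (3), the only terms with $V\ge2$ and $j\ge2$ are setting suns with lines $(D_{2n_0},D_0,D_0)$ or $(D_{n_0},D_{n_0},D_0)$. By (\ref{Dk}), the product of their leading pole coefficients is $b^2>0$. By (\ref{lower}) with $a=0$ they tend to $+\infty$ as $z\searrow-9$, while all other terms stay bounded. {\it This proves (II) and (III).}

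\subsection{Smoothness of the four-point function}
\label{four}

Assume (\ref{onshell}). Then all $D_k\in\PP_0$, so $F_n$ is a constant plus a finite combination of four-leg skeletons with $j=0$. By (\ref{count}), $W_\nu\le1$. We write $\nabla_z^a$, $a=0,1$, for the identity and for the gradient in $z$. In (\ref{cell}) the gradient produces factors $R_{ab}=O(2^{\nb})$.

Let $\Gamma_{ef}=\Gamma_{fe}$ be the current in line $e$ due to a unit electromotive force in line $f$. Explicitly, $\Gamma={\sf C}^T({\sf C}\,{\rm diag}(\alpha)\,{\sf C}^T)^{-1}{\sf C}$, with ${\sf C}$ the loop matrix, and $\iota^a=(1-\Gamma\,{\rm diag}(\alpha))y^a$ for any fixed unit flow $y^a$. Put $\kappa_{ef}=\sum_{a,b}\iota_e^a\iota_f^bz_{ab}$ and $\partial_e=\partial/\partial\alpha_e$. Differentiation gives
\begin{equation}
 \partial_eQ=\kappa_{ee},\qquad\partial_f\iota_e^a=-\Gamma_{ef}\iota_f^a,\qquad\partial_g\Gamma_{ef}=-\Gamma_{eg}\Gamma_{gf}. \label{network}
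\end{equation}
In particular $\partial_e\partial_fQ=-2\Gamma_{ef}\kappa_{ef}$. Let $r_e$ be the resistance of the rest of the network between the ends of $e$. No current exceeds the one through the source, so
\begin{equation}
 \Gamma_{ee}=(\alpha_e+r_e)^{-1},\qquad|\Gamma_{ef}|\le\min(\Gamma_{ee},\Gamma_{ff}). \label{Gamma}
\end{equation}
By (\ref{cycle}), $\Gamma_{ee}\ge1/(2\ell T_e)$ for $e\in\LL$. We prove (IV) in three steps.

{\bf (1) One variable.} Let $\nb\ge1$. As $L_{\nb}\ge1$, there is an $e\in\LL$ with $\nu_e=\nb$. As a function of $\alpha_e$ the phase is $\Phi=Q+s_e\alpha_e$. By (\ref{network}), $\kappa_{ee}$ is a constant times $(\alpha_e+r_e)^{-2}$. So $\partial_e\Phi=\kappa_{ee}+s_e$ is monotone, and
\begin{equation}
 |\partial_e\Phi|\le\tfrac12\quad\hbox{implies}\quad\kappa_{ee}\le-\tfrac12\quad\hbox{and}\quad\partial_e^2\Phi\ge1/(2\ell T_e). \label{convex}
\end{equation}
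Van der Corput's lemma (Ch.~VIII in Ref.~\cite{Stein}) bounds the integral of $e^{-i\Phi}$ over an interval by $C/y$ if $\Phi'$ is monotone and $|\Phi'|\ge y$, and by $C/\sqrt y$ if $\Phi''\ge y$. So the integral over any subinterval of $[T_e/2,2T_e]$ is at most $CT_e^{1/2}$. One integration by parts takes care of the amplitude, since $U^{-2}$ is tame and $|\partial_eR_{ab}|\le1$. Hence for all real $z$,
\begin{equation}
 |\nabla_z^aJ_\nu|\le CW_\nu2^{(a-1/2)\nb}. \label{one}
\end{equation}
So $\sum\sup|J_\nu|<\infty$, and $F_n$ is bounded and continuous for $\Im z\le0$.

Summing (\ref{one}) over the lower scales would lose powers of $\nb$. To reach the exponent $1/2$ we need a second variable.

{\bf (2) Two variables.} Let $z$ lie in a bounded real set, so that all $\kappa_{ef}$ are bounded. We claim that there is an integer $d\ge1$ such that
\begin{equation}
 |\nabla_z^aJ_\nu|\le CW_\nu2^{(a-1/2)\nb}\,T_f^{-1/2}\qquad\hbox{if } f\in\LL,\ \nu_f\le\nb-d. \label{two}
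\end{equation}
By (\ref{one}) we may assume $\nu_f\ge1$. We take $e$ as in step (1), and regard $\Phi=Q+s_e\alpha_e+s_f\alpha_f$ as a function of $x=(\alpha_e/\sqrt{T_e},\alpha_f/\sqrt{T_f})$.

By (\ref{network}), an $\alpha$-derivative of $\Phi$ of order $n\ge2$ is a sum of terms $\pm\Gamma_{e_1e_2}\cdots\Gamma_{e_{n-1}e_n}\kappa_{e_1e_n}$, where $e_1,\dots,e_n$ are the differentiated lines in some order. By (\ref{Gamma}), $|\Gamma_{e_1e_2}|\le2(T_{e_1}T_{e_2})^{-1/2}$. So all $x$-derivatives of $\Phi$ of order at least two are bounded. Likewise, all $x$-derivatives of $R_{ab}$ are $O(T_e)$.

We integrate by parts three times with the operator
\[
 (1+|\nabla_x\Phi|^2)^{-1}(1+i\nabla_x\Phi\cdot\nabla_x),
\]
which leaves $e^{-i\Phi}$ unchanged. This replaces the volume $T_eT_f$ in (\ref{trivial}) by
\begin{equation}
 C(T_eT_f)^{1/2}\int d^2x\,(1+|\nabla_x\Phi|)^{-3},
\end{equation}
where $x$ ranges over the support. So (\ref{two}) follows if, for $y\ge1$, the set where $|\nabla_x\Phi|\le y$ has area at most $Cy^2$. There are two cases.

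(i)~Let $y\le\sqrt{T_f}/2$. On this set (\ref{convex}) applies to both $e$ and $f$, so the diagonal entries of the $x$-Hessian are at least $1/(2\ell)$. The off-diagonal entry is at most $C(T_f/T_e)^{1/2}\le C2^{-d/2}$ in modulus, by (\ref{Gamma}). So for large $d$ the map $\nabla_x\Phi$ has Jacobian at least $c$ there. This map is rational, of bounded degree. By B\'ezout's theorem each point has a bounded number of non-degenerate preimages. A change of variables gives the claim.

(ii)~Let $y>\sqrt{T_f}/2$. Then $x_f$ ranges over an interval of length at most $3y$. For each $x_f$, the admissible $x_e$ have measure at most $Cy$. This follows from (\ref{convex}) and monotonicity if $y\le\sqrt{T_e}/2$, and from the size of the support otherwise.

{\bf (3) The sum over scales.} Only finitely many $\nu$ have $\nb\le d$. For the others, let $\mu$ be the largest $\nu_f\le\nb-d$ with $f\in\LL$, or $0$ if there is none. Let $\mu'$ be the smallest $\nu_g$ above $\mu$, among all lines $g$. For $\mu'<t\le\nb-d$ we have $L_t=L_{\mu'}$, and $\ell_t\le\ell_{\mu'}-1\le2L_t-1$ by (\ref{count}). So $W_\nu\le2^{d-(\nb-\mu')}$, and by (\ref{one}) and (\ref{two}),
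\begin{equation}
 |\nabla_z^aJ_\nu|\le C\,2^{(a-1/2)\nb}\,2^{-\mu/2}\,2^{-(\nb-\mu')}.
\end{equation}
At most $(\mu+\nb-\mu'+2)^\ell$ indices $\nu$ share the values of $\mu$, $\mu'$ and $\nb$. Summing at fixed $\nb$, we get on each ball of real $z$
\begin{equation}
 |I(z)-I(z')|\le C\sum_{\nb\ge0}\min\bigl(2^{-\nb/2},2^{\nb/2}|z-z'|\bigr)\le C|z-z'|^{1/2}.
\end{equation}
By (\ref{beta}) below, $\Im F_2=\varrho$ on shell near $E=2$, and $\varrho$ behaves as $(E^2-4)^{1/2}$. So the exponent is optimal. {\it This proves (IV).}

\subsection{Where perturbative unitarity holds and where it fails}
\label{unitarity}

We continue to assume (\ref{onshell}). By (IV), the coefficients of $S(E)$ are bounded operators that are continuous in $E$.

{\bf The elastic region.} We adapt the Bethe--Salpeter argument known from conventional theories \cite{Bros,Luscher}, in three steps. In Euclidean notation, let the incoming and outgoing momenta be $q/2\pm k$ and $q/2\pm k'$, with $q=(iE,\vec0)$. Let $K$ be the part of $F$ in which the incoming pair cannot be separated from the outgoing pair by cutting two lines. For imaginary $E$,
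\begin{equation}
 F=\sum_{l\ge0}K\bigl(\tfrac12HK\bigr)^l,\qquad
 H\varphi=\int\frac{d^4k}{(2\pi)^4}\,D\bigl((\tfrac q2+k)^2\bigr)D\bigl((\tfrac q2-k)^2\bigr)\varphi(k). \label{BS}
\end{equation}
At each order the sum is finite. All statements below are meant order by order.

(1)~Let $|\Re E|<4$, $|\Im k_0|<1$ and $|\Im k_0'|<1$. In a skeleton of $K$, regard the imaginary parts of the external momenta as sources. A vertex set with one or three legs has a source of modulus below $3$, and at least three lines leave it. For a set with one incoming and one outgoing leg, both numbers are $2$. For a set with just the incoming or just the outgoing pair, both are $4$. So by the flow theorem the imaginary parts can be routed with all $|y_e|\le y<1$.

The argument of every line then has real part at least $-y^2>-1$. The loop integrals converge absolutely, since $(1+k^2)^{-1-\gamma}$ is integrable over $\mathbb R^4$. They do not depend on the routing, by Cauchy's theorem, since the admissible flows form a convex set. So $K$ is analytic in $E$, $k_0$, $k_0'$ and smooth in $\vec k$, $\vec k'$. It is bounded, with its derivatives, as long as $\Re E$, $\Im k_0$ and $\Im k_0'$ stay in a compact part of their range.

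(2)~Fix $E_0\in(2,4)$ and $\eta>0$ with $E_0<4-2\eta$. Put $\omega=(\vec k^2+1)^{1/2}$ and $g(z)=(z+1)D(z)$. The integrand of $H\varphi$ is
\begin{equation}
 \frac{v(k)}{[(k_0+iE/2)^2+\omega^2]\,[(k_0-iE/2)^2+\omega^2]},\qquad v=g\bigl((\tfrac q2+k)^2\bigr)\,g\bigl((\tfrac q2-k)^2\bigr)\,\varphi.
\end{equation}
In the domain of step (1), the arguments of $g$ have real parts above $-9$. So $v$ is analytic there if $\varphi$ is, because all $D_k\in\PP_0$. In particular, (\ref{BS}) is analytic for $|\Re E|<2$.

Now take $2-\eta<\Re E<2$. For those $\vec k$ with $\omega<2-\eta$, we shift the $k_0$ contour to $\Im k_0=1-\eta/4$. It crosses only the pole at $i(\omega-E/2)$, and we get
\begin{equation}
 H\varphi=\int_{\omega<2-\eta}\frac{d^3k}{(2\pi)^3}\,\frac{v\bigl(i(\omega-E/2),\vec k\bigr)}{2\omega E\,(2\omega-E)}+H_{\rm reg}\varphi. \label{residue}
\end{equation}
For $2-\eta<\Re E<4-2\eta$ no pole meets the contours of $H_{\rm reg}$, and $|\omega-\Re E/2|<1$ in the first term. So (\ref{residue}), applied to each factor $H$, continues (\ref{BS}) to the non-real $E$ of this strip. As the kernels are smooth in $\vec k$, the limits $F_\pm$ at $E_0\pm i0$ exist by Plemelj's formula, and
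\begin{equation}
 (H_+-H_-)\varphi=\int\frac{d^3k}{(2\pi)^3}\,\frac{2\pi i\,\delta(2\omega-E_0)}{E_0^2}\,v(0,\vec k)=4i\varrho Z_R^2\langle\varphi\rangle. \label{jump}
\end{equation}
Here $\langle\varphi\rangle$ is the average over the sphere $k_0=0$, $|\vec k|=p$, with $p$ and $\varrho$ taken at $E_0$.

(3)~Fix $k$ and $k'$ on this sphere. Then $z=z^{(0)}-E^2z^{(1)}$, with $z^{(0)}$ real and $z^{(1)}$ positive semidefinite. So $\Im z\le0$ for $E$ in the first quadrant, and by uniqueness of continuation $F_+$ is the Minkowskian amplitude of Sec.~\ref{four}.

The function (\ref{BS}) is even in $E$, is real for imaginary $E$, and depends on the directions only through $\vec k\cdot\vec k'$. So $F_-=F_+^\dagger$ as operators on the sphere. Since $K$ has no jump, (\ref{BS}) gives $F_+-F_-=\frac12F_+(H_+-H_-)F_-$, and the same with the outer factors interchanged. By (\ref{jump}),
\begin{equation}
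 \MM-\MM^\dagger=2i\varrho\,\MM\MM^\dagger=2i\varrho\,\MM^\dagger\MM.
\end{equation}
This is the unitarity of (\ref{Sdef}), and it extends to $E=4$ by continuity. {\it This proves (V).}

{\bf Higher energies.} Consider the bubble
\[
 B(q^2)=\int\frac{d^4k}{(2\pi)^4}\,\prop(k^2)\,\prop((k+q)^2),
\]
and put $\beta(s)=\Im B(-s-i0)$. By Sec.~\ref{four}, $B$ is bounded and $\beta$ is continuous. The counterterms and the crossed-channel bubbles are real on shell. So $\Im\MM=\frac12\lambda^2\beta(E^2)+O(\lambda^3)$, and
\begin{equation}
 S^\dagger S=1+2\varrho\,[\,2\varrho-\beta(E^2)\,]\,\lambda^2\,{\sf P}+O(\lambda^3), \label{defect}
\end{equation}
where ${\sf P}$ is the projector on the s wave.

Let $d\rho=[\delta(s-1)+\sigma_A(s)]\,ds$. Differentiating (\ref{param}), inserting (\ref{wrep}), and integrating again in $z$, we get
\[
 B(z)-B(0)=-\frac1{16\pi^2}\iint d\rho(a)\,d\rho(b)\int_0^1dx\,\ln\Bigl[1+\frac{x(1-x)z}{xa+(1-x)b}\Bigr].
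\]
The imaginary part of the logarithm is bounded, so dominated convergence gives
\begin{equation}
 \beta(E^2)=\iint\limits_{\sqrt a+\sqrt b<E}\frac{d\rho(a)\,d\rho(b)}{16\pi E^2}\prod_\pm\bigl[E^2-(\sqrt a\pm\sqrt b)^2\bigr]^{1/2}. \label{beta}
\end{equation}
We draw three conclusions.

(1)~For $2<E\le1+M$ only $a=b=1$ contributes, and $\beta=2\varrho$. So the second-order term in (\ref{defect}) vanishes.

(2)~For $1+M<E<2M$, put $x=(E-1)^2$. By (\ref{beta}),
\begin{equation}
 8\pi E^2(\beta-2\varrho)=\int_{M^2}^x\sigma_A(a)\,(x-a)^{1/2}\bigl[(\sqrt x+2)^2-a\bigr]^{1/2}da.
\end{equation}
Suppose this vanished on an interval $M^2<x<x_1$. Following Abel, we multiply by $(y-x)^{-1/2}$ and integrate over $M^2<x<y$, where $y<x_1$. We get $\int_{M^2}^y\sigma_A(a)(y-a)h(y,a)\,da=0$, with $h$ smooth and positive. Two derivatives in $y$ give $|\sigma_A(y)|\le C\int_{M^2}^y|\sigma_A|\,da$ almost everywhere. By Gronwall's lemma $\sigma_A$ vanishes below $x_1$, contrary to the definition of $M$. So unitarity fails at energies arbitrarily close to $1+M$.

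(3)~Suppose that $\beta\ge0$ everywhere. Since $B$ is bounded, Cauchy's formula gives for $0<z<z_0$
\begin{equation}
 B(z)-B(z_0)=\frac1\pi\int_4^\infty\beta(s)\Bigl[\frac1{s+z}-\frac1{s+z_0}\Bigr]ds. \label{disp}
\end{equation}
In the Euclidean bubble one of the two momenta has length at least $|q|/2$. So $|B(z)|\le Cz^{-1-\gamma}$ for $z\ge1$, by (\ref{decay}). Now let $z_0\to\infty$ in (\ref{disp}). Monotone convergence and conclusion (1) give $B(z)\ge c/z$ for $z\ge1$, a contradiction.

Hence $\beta<0$ on some open interval, and there the coefficient of $\lambda^2$ in (\ref{defect}) is positive. {\it This proves (VI).}

\section{Comments}
\label{comments}

Results (I) and (II) extend the second-order estimates of Ref.~\cite{RS2} to all orders. Result (III) corrects the statement made there that (A) follows to all orders from the properties of the propagator alone: a first-order mass shift destroys (A) in fourth order. The proviso $f_A(-9m^2)\ne0$ holds for all large values of the cut-off parameter of Ref.~\cite{RS1}, since then $f_A\to1$ locally uniformly.

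Result (VI) shows that the conclusion of Ref.~\cite{RS2} about unitarity needs the restriction $E\le m+M$. Properties (A) and (B) exclude additional poles. But the cutting equations \cite{Hooft} also sum over the continuum $\sigma_A$, which corresponds to no asymptotic particle and has total weight $-1$. The mechanism is thus the familiar one of Pauli--Villars ghosts, and (VI) shows that no admissible spreading of their masses avoids it. Nor can it be repaired perturbatively by adding channels of positive norm, because the elastic probability alone exceeds one.

Three questions are not settled here. (i)~For $4m<E\le m+M$ we have proved unitarity only to second order; higher orders would require estimates of production amplitudes. (ii)~Our constants depend on $f_A$, so (\ref{loglip}) and (\ref{holder}) are not proved for the renormalized theory without a cut-off. (iii)~All results concern the coefficients of the perturbative series, and we claim nothing about its sum.

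\end{document}
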